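\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Lacunary Maximal Function\\ of the Middle-Third Cantor Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study averages over the dyadic dilates of the middle-third Cantor measure, and show that the lacunary maximal theorem fails for them. The maximal operator is unbounded on $L^p$ for $p \le 1.15$, and after almost any translation of the measure it is unbounded for every finite $p$. For $p \ge 2$, however, any failure is extremely slow. The norm of the operator over $N$ consecutive scales is at most a power of the iterated logarithm $\log^* N$, and for almost every translate it is also at least a power of $\log^* N$. The upper bound rests on a sharp estimate for the Fourier transform of the Cantor measure along geometric progressions of ratio 2.
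\end{abstract}

\section{Introduction}

\subsection{Background and statement of results}

In the late 1970s, Calder\'on \cite{Cal} and Coifman and Weiss \cite{CW} showed that averages over spheres of radii $2^{-k}$ satisfy a maximal inequality on $L^p$ for every $p>1$. Duoandikoetxea and Rubio de Francia \cite{DR} later proved the same for any compactly supported finite measure whose Fourier transform decays like a power. We call this the \emph{lacunary maximal theorem}, and refer to Seeger and Wright \cite{SW} for the problems that surround it. Its hypothesis excludes the most familiar singular measure of all.

\begin{qn}\label{question}
Does the lacunary maximal theorem hold for the middle-third Cantor measure?
\end{qn}

Maximal operators over Cantor sets were taken up by \L aba and Pramanik \cite{LP}, in response to a question of Aversa and Preiss on differentiation. They constructed random Cantor measures which satisfy $L^p$ bounds even when all dilations are allowed; see also \cite{Laba, SS}. These arguments depend on the randomness. For the middle-third measure we know of no earlier result which decides boundedness for any $p \in (1,\infty)$.

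Let $K$ be the middle-third Cantor set, which has dimension $\gamma = \log 2/\log 3$. Let $\mu$ be the law of $\sum_{j \ge 1} \omega_j 3^{-j}$, where the $\omega_j$ are independent and uniform on $\{0,2\}$. The position of $K$ relative to the centre of dilation matters, so we fix $c \in \R$ and put
\[
A_k f(x) = \int f\bigl(x + 2^{-k}(y+c)\bigr) \dd\mu(y), \qquad M_N f = \max_{0 \le k \le N} |A_k f|.
\]
The usual Cantor measure corresponds to $c=0$. We write $\|M_N\|_p$ for the operator norm on $L^p(\R)$. By scaling, $\sup_{k \in \Z} |A_k f|$ is bounded on $L^p$ if and only if $\|M_N\|_p$ is bounded in $N$. Trivially $1 \le \|M_N\|_p^p \le N+1$.

There is some reason to expect a positive answer. Although $\hat\mu$ does not decay, it is large only at frequencies with a simple ternary expansion, and repeated doubling ought to destroy that simplicity. This principle goes back to Cassels \cite{Cas} and Schmidt \cite{Sch}. Allen, Chow and Yu \cite{ACY} quantified it by means of Stewart's theorem on digits in two bases \cite{Ste}, and recently the following was obtained.

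\begin{theorem}[Chow--Yu \cite{CY}]\label{ChowYu}
If $t$ is a non-zero integer and $\sigma>0$, then $\sum_{k \ge 1} |\hat\mu(2^k t)|^\sigma < \infty$.
\end{theorem}

If such a bound held uniformly over real $t \ge 1$, then a square function argument would give the maximal inequality on $L^2$. We shall see that it does not, and that the answer to Question~\ref{question} is negative.

Put $t_0 = 1$ and $t_{\ell+1} = e^{t_\ell}$, and let $\log^* x$ be the least integer $\ell \ge 1$ such that $x \le t_\ell$. We identify functions on $\T = \R/\Z$ with periodic functions on $\R$. Finally, let
\[
\varphi = \frac{1+\sqrt5}{2}, \qquad p_0 = 1 + \frac{\log(2/\varphi)}{\log 4} = 1.152\ldots.
\]

\begin{theorem}[Divergence]\label{divergence}
\leavevmode
\begin{enumerate}[(a)]
\item Let $c \in \R$ and $1 \le p < p_0$. Then
\[
\|M_N\|_p^p \gg (\log^* N)^{(p_0-p)/(p_0-1)},
\]
and there exists $f \in L^p(\T)$ such that, as $k \to \infty$, the averages $A_k f$ diverge on a set of positive measure.
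\item For almost every $c \in \R$, and for all $1 \le p < \infty$, we have
\[
\|M_N\|_p^p \gg (\log^* N)^{1-\gamma}.
\]
For these $c$ there is a Borel set $\Omega \subset \T$ of measure less than $1/2$ such that $\limsup_{k \to \infty} A_k 1_\Omega = 1$ everywhere.
\end{enumerate}
\end{theorem}

These rates may look like artefacts of the proof. Our second theorem shows that, for $p \ge 2$, no faster kind of growth is possible.

\begin{theorem}[Convergence]\label{convergence}
Let $c \in \R$ and $2 \le p < \infty$. Then
\[
\|M_N\|_p^p \ll \log^* N.
\]
Moreover, $A_k f \to f$ almost everywhere as $k \to \infty$, for every $f \in L^2(\R)$ such that
\[
\int_\R |\hat f(\xi)|^2 \log^*|\xi| \dd\xi < \infty.
\]
\end{theorem}

\begin{remark}
For almost every $c$ and every finite $p \ge 2$, the norm $\|M_N\|_p$ therefore lies between two positive powers of $\log^* N$. We do not determine the exponent. Nor do we decide whether $\|M_N\|_p$ is bounded when $c = 0$ and $p \ge p_0$.
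\end{remark}

Theorem \ref{convergence} follows from the next estimate, which measures exactly how far Theorem \ref{ChowYu} is from being uniform.

\begin{theorem}\label{fourier}
For each $\sigma>0$ and all $N \in \N$, we have
\[
\sup_{\xi \in \R,\ |\xi| \ge 1} \ \sum_{k=0}^N |\hat\mu(2^k \xi)|^\sigma \asymp \log^* N.
\]
\end{theorem}

\subsection{Ideas of the proofs and some preliminaries}

If $x$ and $2^d x$ both have few non-zero ternary digits, then their leading digits produce a small linear form in logarithms. Stewart's method \cite{Ste} then shows that either $d$ is bounded in terms of the number of digits, or $d$ is exponentially large in a power of $\log x$. The exponents $k$ for which $2^k\xi$ has at most $w$ non-zero digits thus fall into $O(\log^* N)$ clusters. It remains to show that each cluster has only $e^{o(w)}$ elements. For this we use an idea of Chow and Yu \cite{CY}: long runs of zeros cut an expansion into pieces which evolve separately under doubling, and each piece must acquire digits of its own. They examine the trailing digits of the pieces. Our frequencies are not integers, and we examine the leading digits.

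For the lower bounds, we arrange that $2^k \xi$ is very close to a prescribed integer multiple of a power of 3, for each of $\gg \log^* N$ values of $k$. Nazarov, Peres and Shmerkin \cite{NPS} used near-coincidences of this kind to construct singular convolutions of Cantor measures. On functions of period $1/\xi$, the corresponding averages imitate convolution with integer dilates of $\mu$ on the circle. We then show that these dilates have almost disjoint supports.

Our only deep input is the following special case of Baker's theorem on linear forms in logarithms; see for instance \cite{Mat}.

\begin{theorem}[Baker]\label{baker}
There is an absolute constant $C_0$ with the following property. If $X, Y \in \N$ and $d, j \in \Z$ satisfy $2^d 3^j X \ne Y$, then
\[
\log \Bigl| \frac{2^d 3^j X}{Y} - 1 \Bigr| \ge - C_0 \log(2+X+Y) \log(2+|d|+|j|).
\]
\end{theorem}

\noindent\textbf{Notation.} The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meanings. Implied constants are absolute in Section \ref{counting}, and may depend on $c$, $p$ and $\sigma$ elsewhere. We fix an absolute constant $C_1$ which is large in terms of $C_0$. We write $\|x\|$ for the distance from $x$ to $\Z$, and $\hat\mu(\xi) = \int e^{-2\pi i \xi y} \dd\mu(y)$.

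\section{Dyadic multiples with few ternary digits}\label{counting}

It is convenient to use balanced ternary expansions. For $x \in \R$, write
\[
\lfloor x + 1/2 \rfloor = \sum_{j \ge 0} \eps_j 3^j, \qquad \eps_j \in \{-1,0,1\}.
\]
We call $\eps_j$ the \emph{digit} of $x$ in position $j$. The digits in positions below $r$ determine, and are determined by, the residue of $\lfloor x+1/2 \rfloor$ modulo $3^r$. Let
\[
S(x) = \{ j : \eps_j \ne 0\}, \qquad W(x) = |S(x)|.
\]
If $S(x)$ is non-empty, let $n(x) = \max S(x)$, and say that position $j$ has \emph{depth} $n(x) - j$. For each integer $r \ge 0$,\begin{equation}\label{tail}
\Bigl| x - \sum_{j \ge r} \eps_j 3^j \Bigr| \le \frac{3^r}{2}.
\end{equation}
In particular $3^{n(x)}/2 \le |x| \le 3^{n(x)+1}/2$. Another consequence is that if $0 \le h \le H \le n(x)$ are integers, and $x$ has no non-zero digit whose depth lies in $(h,H]$, then
\begin{equation}\label{truncate}
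x = X 3^{n(x)-h}(1+\vartheta), \qquad |\vartheta| \le 3^{-H}, \qquad 1 \le |X| \le 3^{h+1}/2,
\end{equation}
where $X$ is the integer formed by the leading $h+1$ digits of $x$.

The aim of this section is the following count.

\begin{proposition}\label{count}
Let $\xi \ge 1$ be real and let $w \ge 2$ be an integer. Put $\cB = \{ k \in \Z : k \ge 0,\ W(2^k\xi) \le w \}$. Then, for all $N \in \N$,
\[
|\cB \cap [0,N]| \le e^{O(\sqrt w \log w)} \log^* N.
\]
\end{proposition}

\subsection{Two consequences of Baker's theorem}

The first lemma is a variant of the main step in \cite{Ste}.

\begin{lemma}\label{stewart}
Let $x \ge 1$, and let $d, h, H$ be integers such that
\[
1 \le h \le d/4, \qquad C_1 h \log d \le H \le n(x).
\]
Then $x$ or $2^d x$ has a non-zero digit whose depth lies in $(h,H]$.
\end{lemma}

\begin{proof}
Suppose not. Put $n = n(x)$ and $n' = n(2^d x)$, so that $0 \le n'-n \le d+1$. Applying \eqref{truncate} to both numbers and dividing, we find positive integers $X, Y \le 3^{h+1}/2$ with
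\[
\Bigl| \frac{2^d 3^{n-n'} X}{Y} - 1 \Bigr| \le 3^{1-H}.
\]
The left side is non-zero, because $2^d \ge 16^h > Y$ and so $2^d \nmid Y$. Theorem \ref{baker} now gives $H \ll h \log d$, which is a contradiction when $C_1$ is large enough.
\end{proof}

For $g, L, w \in \N$, let us call $x$ \emph{$(g,L,w)$-spread} if $W(x) \le w$ and $S(x)$ contains $g+1$ elements which are pairwise more than $4Lw$ apart.

\begin{lemma}\label{runs}
Let $L \ge 2$ and $T$ be integers with $C_1 \log L \le T < L$, and let $x$ be $(g,L,w)$-spread. Then at most $g(2T+3)^{w/g}$ integers $d \in [0,L]$ satisfy $W(2^d x) \le w$.
\end{lemma}

\begin{proof}
Let $s_0 < s_1 < \cdots < s_g$ be the given elements of $S(x)$. For $1 \le i \le g$, let $r_i$ be the least element of $S(x)$ such that $r_i \ge s_i$ and $S(x) \cap (r_i, r_i+3L]$ is empty. As $|S(x)| \le w$, we have $r_i \le s_i + 3Lw$. Hence the $r_i$ are distinct, and
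\[
r_1 > 4L, \qquad r_{i+1} > r_i + 3L.
\]
Put $V_i = x - \sum_{j > r_i} \eps_j 3^j$. Then $x - V_i$ is an integer multiple of $3^{r_i+3L+1}$, and \eqref{tail} gives $3^{r_i}/2 \le |V_i| \le 3^{r_i+1}/2$.

Let $0 \le d \le L$. The numbers $2^d x$ and $2^d V_i$ have the same digits in all positions up to $r_i+3L$, and
\[
r_i - 1 \le n(2^d V_i) \le r_i + L.
\]
The leading $T+1$ digits of $2^d V_i$ are therefore digits of $2^d x$, in positions belonging to $[r_i-1-T, r_i+L]$. These $g$ intervals are disjoint and lie in $[0,\infty)$. So if $W(2^d x) \le w$, then for some $i$ the leading $T+1$ digits of $2^d V_i$ form a string with at most $w/g$ non-zero entries. There are at most $(2T+3)^{w/g}$ such strings.

Finally, the index $i$ and the string determine $d$. Indeed, if $d \ne d'$ gave the same index and string, then \eqref{truncate} with $h = H = T$ would yield
\[
0 < |2^{d'-d} 3^j - 1| \le 3^{1-T}
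\]
for some integer $j$ with $|j| \le L+1$. Since $T \ge C_1 \log L$, this contradicts Theorem \ref{baker}.
\end{proof}

\subsection{Proof of the counting estimate}

We keep the notation of Proposition \ref{count}, and set
\[
D = (48 C_1 w)^{6w}.
\]
Note that $n(2^k \xi) \ge (k+1)\gamma - 1 \ge k/2$ for $k \ge 3$. We first show that $\cB$ consists of widely separated clusters.

\begin{lemma}\label{clusters}
The set $\cB \cap [0,N]$ can be covered by $1 + \log^* N$ closed intervals of length $D$.
\end{lemma}

\begin{proof}
Suppose that $k, k+d \in \cB$ with $d \ge 2$, and put $\theta = \lceil C_1 \log d \rceil$. If $\min\{k,d\} \ge 4\theta^{2w+1}$, then Lemma \ref{stewart} applies with $x = 2^k \xi$ to each of the intervals $(\theta^i, \theta^{i+1}]$, for $0 \le i \le 2w$. This produces $2w+1$ non-zero digits in two numbers which have at most $w$ each. Hence
\begin{equation}\label{gap}
\min\{k,d\} < 4\theta^{2w+1} \le (8 C_1 \log d)^{3w}.
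\end{equation}
Assume now that $k, d \ge D$, and write $k = u^{6w}$ and $d = v^{6w}$. Then $u, v \ge 48 C_1 w$, and \eqref{gap} becomes $\min\{u,v\}^2 < 48 C_1 w \log v$. Thus $\min\{u,v\} < \log v$, which forces $v > e^u$.

Let $k_1$ be the least element of $\cB$ exceeding $D$, and let $k_{i+1}$ be the least element exceeding $k_i + D$, for as long as these exist. The numbers $u_i = k_i^{1/(6w)}$ satisfy $u_1 > 1$ and $u_{i+1} > e^{u_i}$, so $k_i \ge u_i > t_{i-1}$. If $k_i \le N$, then $i \le \log^* N$. The intervals $[0,D]$ and $[k_i, k_i+D]$ give the cover.
\end{proof}

Let $F(\ell)$ be the largest number of elements of $\cB$ in a closed interval of length $\ell$. Proposition~\ref{count} follows from Lemma \ref{clusters} and the next bound.

\begin{lemma}\label{onecluster}
We have $F(D) \le e^{O(\sqrt w \log w)}$.
\end{lemma}

\begin{proof}
Put
\[
g = \lceil \sqrt w \rceil, \qquad T = \lceil C_1 \log D \rceil, \qquad P = 16 w T^{4g+1}, \qquad E = 2P^2 g (2T+3)^{w/g}.
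\]
Since $w \le T \ll w^2$, both $\log P$ and $\log E$ have order of magnitude $\sqrt w \log w$. We claim that
\begin{equation}\label{recursion}
F(\ell) \le E + 2F(\ell/P) \qquad (P^3 \le \ell \le D).
\end{equation}
Let $I$ be a closed interval of such a length $\ell$, and put $L = \lfloor \ell/P^2 \rfloor$, so that $T < P \le L \le D$. Call $k \in \cB \cap I$ \emph{spread} if $2^k \xi$ is $(g,L,w)$-spread.

We can cover $I$ by $2P^2$ intervals of length $L$. In each of these that contains a spread element, apply Lemma \ref{runs} to the least one. This shows that $I$ contains at most $E$ spread elements.

Next, suppose that $k, k+d \in \cB \cap I$ and $k, d \ge LP$. Put $h_i = 4Lw T^i$, so that $h_{4g+1} = LP/4$. Lemma \ref{stewart} applies with $x = 2^k\xi$ to each of the $2g+1$ intervals
\[
(h_i, h_{i+1}] \qquad (i = 0, 2, 4, \ldots, 4g).
\]
So one of the numbers $2^k \xi$ and $2^{k+d}\xi$ has non-zero digits at depths in $g+1$ of these intervals. Points in different intervals are more than $4Lw$ apart, so $k$ or $k+d$ is spread. Consequently, the elements of $\cB \cap I$ which are not spread lie in the union of $[0,LP]$ and one other interval of length $LP$. As $LP \le \ell/P$, this proves \eqref{recursion}.

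We may rewrite \eqref{recursion} as $F(\ell) + E \le 2(F(\ell/P) + E)$. Starting from $\ell = D$, we reach a length below $P^3$ in at most $\log D/\log P \ll \sqrt w$ steps. Therefore
\[
F(D) \le 2^{O(\sqrt w)} (P^3 + 1 + E),
\]
as required.
\end{proof}

\section{Convergence theory}\label{convsection}

We begin with the upper bound in Theorem \ref{fourier}. As in \cite{ACY}, we pass from digits to Fourier decay through the product formula
\[
|\hat\mu(\xi)| = \prod_{j \ge 0} \Bigl| \cos \Bigl( \pi \frac{2\xi}{3^{j+1}} \Bigr) \Bigr|.
\]
If $j \in S(2\xi)$, then \eqref{tail} gives $\|2\xi/3^{j+1}\| \ge 1/6$. Hence
\begin{equation}\label{decay}
|\hat\mu(\xi)| \le \rho^{W(2\xi)}, \qquad \rho = \sqrt3/2.
\end{equation}
By symmetry we may assume that $\xi \ge 1$. Proposition \ref{count}, applied to $2\xi$, yields
\[
\sum_{k=0}^N |\hat\mu(2^k\xi)|^\sigma \ll \sum_{w \ge 2} \rho^{\sigma w} e^{O(\sqrt w \log w)} \log^* N \ll \log^* N.
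\]

We can now prove Theorem \ref{convergence}. The operator $A_k$ has Fourier multiplier $m(2^{-k}\xi)$, where $m(\eta) = e^{2\pi i c\eta} \hat\mu(-\eta)$. Let $G_k$ be the Gaussian average with multiplier $\phi(2^{-k}\xi)$, where $\phi(\eta) = e^{-\pi\eta^2}$. We claim that
\begin{equation}\label{multiplier}
\sum_{k=0}^N |m(2^{-k}\xi) - \phi(2^{-k}\xi)|^2 \ll \log^* \min\{N, |\xi|\} \qquad (\xi \in \R).
\end{equation}
As $m(\eta) - \phi(\eta) \ll |\eta|$, the terms with $|2^{-k}\xi| < 1$ contribute $O(1)$. The remaining terms, if there are any, have $0 \le k \le k^*$ for some $k^* \le \min\{N,|\xi|\}$ with $|2^{-k^*}\xi| \ge 1$. In this range $\phi$ contributes $O(1)$. The bound just proved, applied to $2^{-k^*}\xi$ with $\sigma = 2$, shows that $m$ contributes $O(\log^* k^*)$. This gives \eqref{multiplier}.

By Plancherel's theorem,
\begin{equation}\label{square}
\sum_{k=0}^N \|A_k f - G_k f\|_2^2 \ll \int_\R |\hat f(\xi)|^2 \log^* \min\{N,|\xi|\} \dd\xi.
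\end{equation}
Now
\[
M_N f \le \sup_k |G_k f| + \Bigl( \sum_{k=0}^N |A_k f - G_k f|^2 \Bigr)^{1/2},
\]
and the first term on the right is dominated by the Hardy--Littlewood maximal function. Thus $\|M_N\|_2^2 \ll \log^* N$. Since $M_N$ has norm 1 on $L^\infty$, the Marcinkiewicz interpolation theorem gives $\|M_N\|_p^p \ll \log^* N$ for $2 < p < \infty$.

If $f$ satisfies the hypothesis of the second assertion, then letting $N \to \infty$ in \eqref{square} shows that $A_k f - G_k f \to 0$ almost everywhere. As $G_k f \to f$ almost everywhere, the proof of Theorem \ref{convergence} is complete.

\section{Divergence theory}

In this section we prove Theorem \ref{divergence} and the lower bound in Theorem \ref{fourier}. Our test functions will be periodic. This is permissible, because the norm of $M_N$ on $L^p(\T)$ is at most $\|M_N\|_p$, as one sees by restricting a periodic function to $[-R,R]$ and letting $R \to \infty$.

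\subsection{Resonant scales}

\begin{lemma}\label{dense}
There is an absolute constant $C_2 \in \N$ with the following property. Let $m, Q \in \N$ with $Q \ge 2$, and let $I \subseteq [1,2]$ be an interval of length at least $1/Q$. Then among any $Q^{C_2}$ consecutive integers there is a $k$ such that $m 3^j 2^{-k} \in I$ for some $j \in \Z$.
\end{lemma}

\begin{proof}
After taking logarithms to base 3, we need $k\gamma \bmod 1$ to lie in a given arc of length greater than $1/(3Q)$. Dirichlet's theorem provides a positive integer $q \le 3Q$ with $\|q\gamma\| < 1/(3Q)$, and Theorem \ref{baker} gives $\|q\gamma\| \ge Q^{-O(1)}$. Increasing $k$ in steps of $q$, we enter the arc within $Q^{O(1)}$ steps.
\end{proof}

Fix an absolute constant $C_3$ which is large in terms of $C_2$. We say that $c$ is \emph{typical} if the following holds for all large $Q \in \N$: whenever an interval $I \subseteq [1,2]$ and an arc $U \subseteq \T$ both have length at least $1/Q$, there are integers $j \ge 0$ and $k \in [Q, Q^{C_3}]$ such that $3^j 2^{-k} \in I$ and $3^j c \in U$.

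\begin{lemma}\label{typical}
Almost every $c \in \R$ is typical.
\end{lemma}

\begin{proof}
The condition depends only on $c \bmod 1$, so let $c$ be uniform on $[0,1]$. Given a large $Q$, choose $r \in \N$ with $2Q \le 3^r < 6Q$. It suffices to treat the $2Q \cdot 3^r$ pairs obtained by cutting $[1,2]$ into $2Q$ equal intervals $I$, and $\T$ into the $3^r$ triadic arcs $U$ of length $3^{-r}$.

Fix such a pair. By Lemma \ref{dense}, there are $Q^2$ values of $k \in [Q, Q^{C_3}]$, pairwise at least $10Q$ apart, such that $3^j 2^{-k} \in I$ for some $j$. The corresponding values of $j$ are positive and pairwise at least $r$ apart. The events $3^j c \in U$ are therefore independent, and the probability that none of them occurs is $(1-3^{-r})^{Q^2} \le e^{-Q/6}$. Since $\sum_Q Q^2 e^{-Q/6}$ converges, the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{nested}
Let $m_1, \ldots, m_J \in \N$ and $0 < \eps < 1$. There exist $N \in \N$, an integer $q \in [2^N, 2^{N+1}]$, distinct integers $\ell_1, \ldots, \ell_J \in [0,N]$, and integers $j_1, \ldots, j_J \ge 0$, such that
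\[
|2^{-\ell_i} q - m_i 3^{j_i}| \le \eps \quad (1 \le i \le J), \qquad \log^* N \le 2J + \log^*\bigl(\eps^{-1}\max_i m_i\bigr) + O(1).
\]
If $c$ is typical and every $m_i$ equals $1$, then for any given arcs $U_1, \ldots, U_J$ of length at least $\eps$ we can also ensure that $3^{j_i} c \in U_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $k_0 = \lceil C \eps^{-1} \max_i m_i \rceil$, where $C$ is a large constant which may depend on $c$. We construct integers $k_0 < k_1 < \cdots < k_J$ and nested closed intervals $I_i \subseteq [1,2]$ of length $\eps 2^{-k_i}$, starting from any such $I_0$.

Given $k_{i-1}$ and $I_{i-1}$, put $Q = \lceil 2^{k_{i-1}+1}/\eps \rceil$. By Lemma \ref{dense}, there are integers $k_i \in [Q,Q^{C_3}]$ and $j_i$ such that $\xi_i = m_i 3^{j_i} 2^{-k_i}$ lies in the left half of $I_{i-1}$. Here $j_i \ge 0$, since $2^{k_i} \ge m_i$. In the setting of the last assertion, we use the definition of typicality instead, and obtain $3^{j_i} c \in U_i$ as well. Set
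\[
I_i = [\xi_i, \xi_i + \eps 2^{-k_i}] \subseteq I_{i-1}.
\]
As $k_{i-1} \ge C/\eps$, we have $Q \le 4^{k_{i-1}}$ and $k_i \le \exp(\exp(k_{i-1}))$. Hence $\log^* k_J \le 2J + \log^* k_0$.

Now take $N = k_J$, $q = 2^N \xi_J = m_J 3^{j_J}$ and $\ell_i = N - k_i$. Then $2^{-\ell_i} q = 2^{k_i}\xi_J$, and the required inequalities hold because $\xi_J \in I_i$.
\end{proof}

In each application we will have $\eps^{-1} \max_i m_i \le J^{O(1)}$, and so $\log^* N \le 3J$ once $J$ is large. The quantities to be bounded from below are non-decreasing in $N$. It is therefore enough to prove the bounds with $J$ in place of $\log^* N$, where $J$ is a large power of 3 and $N$ is supplied by Lemma \ref{nested}.

\begin{proof}[Proof of the lower bound in Theorem \ref{fourier}]
The product formula gives $|\hat\mu(3^j)| = |\hat\mu(1)| > 0$ for all $j \ge 0$, and $\hat\mu$ is $2\pi$-Lipschitz. Apply Lemma \ref{nested} with $m_i = 1$ and $\eps = |\hat\mu(1)|/(4\pi)$, and put $\xi = 2^{-N} q \ge 1$. Then $|\hat\mu(2^k \xi)| \ge |\hat\mu(1)|/2$ for the $J$ values $k = N - \ell_i$.
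\end{proof}

\subsection{Almost every centre}

We now prove Theorem \ref{divergence}(b). Let $c$ be typical, let $J = 3^n$, and put $\delta = 1/J$. Apply Lemma~\ref{nested} with
\[
m_i = 1, \qquad \eps = \frac{\delta}{1+|c|}, \qquad U_i = [(i-1)\delta, i\delta].
\]
Let $K^{(n)}$ be the closed $2\delta$-neighbourhood of $K$ in $\T$, and let $\Omega_n = \{x \in \T : qx \in K^{(n)}\}$. Both sets have measure at most $5(2/3)^n$.

Given $x$, choose $i$ with $-qx \in U_i$, so that $\|qx + 3^{j_i} c\| \le \delta$. For every $y \in K$ we then have
\[
\bigl\| q\bigl(x + 2^{-\ell_i}(y+c)\bigr) - 3^{j_i} y \bigr\| \le \delta + \eps |y+c| \le 2\delta.
\]
Since $3^{j_i} y \in K$ modulo 1, it follows that $A_{\ell_i} 1_{\Omega_n}(x) = 1$. Thus $M_N 1_{\Omega_n} = 1$ everywhere, and
\[
\|M_N\|_p^p \ge \tfrac15 (3/2)^n = \tfrac15 J^{1-\gamma}.
\]

For the second assertion, put $\Omega = \bigcup_{n \ge n_0} \{x : 2^n x \in \Omega_n\}$, with $n_0$ large enough that $\Omega$ has measure less than $1/2$. For every $x$ and every $n \ge n_0$, there exists $k \ge n$ with $A_k 1_\Omega(x) = 1$. This completes the proof of part (b).

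\subsection{Every centre}

When $c = 0$ the translations $3^{j_i} c$ are of no use, and we vary the multipliers $m_i$ instead. Let $\cC_n \subset \Z/3^n\Z$ consist of the $2^n$ residues $\sum_{i<n} a_i 3^i$ with $a_i \in \{0,1\}$. We identify these with their representatives in $[0,3^n)$. The next lemma is a finite, inhomogeneous form of a bound of Abram, Bolshakov and Lagarias \cite{ABL} for intersections of $3$-adic Cantor sets; see also \cite{Lag}.

\begin{lemma}\label{overlap}
Let $n, v \in \N$ and $b, u \in \Z$, where $u = 1 + 3^v u_1$ and $3 \nmid u_1$. Then
\[
|\{ a \in \cC_n : ua + b \in \cC_n \}| \le 2^v \varphi^n.
\]
\end{lemma}

\begin{proof}
Let $z(b)$ be the number of zeros among the balanced ternary digits of $b$ in positions $0, \ldots, v-1$. Let $R_\ell(b)$ denote the count when $n = \ell v$, with $R_0(b) = 1$. We prove by induction on $\ell$ that
\begin{equation}\label{golden}
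R_\ell(b) \le \varphi^{\ell v + z(b)} \qquad (b \in \Z).
\end{equation}
This is clear for $\ell = 0$. Consider a solution of $a' \equiv ua + b \pmod{3^{(\ell+1)v}}$ with $a, a' \in \cC_{(\ell+1)v}$, and write
\[
a = \alpha + 3^v \beta, \qquad a' = \alpha' + 3^v \beta', \qquad \alpha, \alpha' \in \cC_v, \quad \beta, \beta' \in \cC_{\ell v}.
\]
Then $\alpha' - \alpha \equiv b \pmod{3^v}$. By the uniqueness of balanced expansions, the differences between corresponding digits of $\alpha'$ and $\alpha$ are the lowest $v$ digits of $b$. So $z(b)$ of the digits of $\alpha$ are free, the others are forced, and the integer $b^* = (b + \alpha - \alpha')/3^v$ does not depend on the free choices. What remains of the congruence is $\beta' \equiv u\beta + b^* + u_1 \alpha \pmod{3^{\ell v}}$. Summing over the $2^{z(b)}$ admissible $\alpha$, we get
\[
R_{\ell+1}(b) = \sum_\alpha R_\ell(b^* + u_1\alpha) \le \varphi^{\ell v} \sum_\alpha \varphi^{z(b^* + u_1 \alpha)}.
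\]
The digit of $b^* + u_1\alpha$ in position $i$ depends only on the digits of $\alpha$ in positions up to $i$. Since $3 \nmid u_1$, it changes when the digit of $\alpha$ in position $i$ is changed. We sum over the digits of $\alpha$ from the highest position down. Each free position contributes a factor of at most $1 + \varphi = \varphi^2$, and each forced position a factor of at most $\varphi$. The last sum is thus at most $\varphi^{v+z(b)}$, which proves \eqref{golden}.

For general $n$, put $\ell = \lfloor n/v \rfloor$. The count is at most
\[
2^{n - \ell v} \varphi^{\ell v + v} = (2/\varphi)^{n-\ell v} \varphi^{n+v} \le 2^v \varphi^n. \qedhere
\]
\end{proof}

We now prove Theorem \ref{divergence}(a). Let $J$ be large, put $m_i = 3i-2$ for $1 \le i \le J$, and put $B = 3J$. Let $n$ be the least integer with $(2/\varphi)^n \ge 40B^2$, so that
\begin{equation}\label{cost}
2^n \ll J^{1/(p_0-1)}.
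\end{equation}
Put $\delta = B3^{-n}$, and apply Lemma \ref{nested} with $\eps = \delta$. Let $f$ be the indicator function of the set $\{x \in \T : \|qx\| \le 3\delta\}$, which has measure $6\delta$.

Write $\tau_i = 2^{-\ell_i} qc$. For $a \in \cC_n$, let $I_{i,a} \subset \T$ be the closed arc of radius $\delta$ centred at $-\tau_i - 2m_i a/3^n$. Suppose that $qx \in I_{i,a}$, and that $y \in K$ satisfies
\begin{equation}\label{cylinder}
3^{j_i} y \in \Bigl[ \frac{2a}{3^n}, \frac{2a+1}{3^n} \Bigr] \pmod 1.
\end{equation}
Then
\[
\bigl\| q\bigl(x + 2^{-\ell_i}(y+c)\bigr) \bigr\| \le \|qx + \tau_i + m_i 3^{j_i} y\| + \delta \le \delta + m_i 3^{-n} + \delta \le 3\delta.
\]
For fixed $i$, the sets \eqref{cylinder} have $\mu$-measure $2^{-n}$ and are disjoint up to $\mu$-null sets. Hence
\begin{equation}\label{minorant}
A_{\ell_i} f(x) \ge 2^{-n} |\{ a \in \cC_n : qx \in I_{i,a} \}|.
\end{equation}

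Call $(i,a)$ \emph{good} if $I_{i,a}$ meets no arc $I_{i',a'}$ with $i' \ne i$. Fix $i \ne i'$, and let $3^v$ be the exact power of 3 dividing $m_i - m_{i'}$, so that $1 \le v < n$. If $I_{i,a}$ meets $I_{i',a'}$, then $2(m_i a - m_{i'} a')$ lies in one of at most $4B+1$ residue classes modulo $3^n$, and these depend only on $i$ and $i'$. Equivalently,
\[
a' \equiv ua + b \pmod{3^n}, \qquad u \equiv m_i m_{i'}^{-1} \pmod{3^n},
\]
for one of at most $4B+1$ values of $b$. By Lemma \ref{overlap}, this can happen for at most $5B \cdot 2^v \varphi^n$ values of $a$. Given $i$ and $v$, there are at most $2B/3^v$ choices of $i'$. So for each $i$, the number of $a$ such that $(i,a)$ is not good is at most
\[
10 B^2 \varphi^n \sum_{v \ge 1} (2/3)^v = 20 B^2 \varphi^n \le 2^{n-1}.
\]

Let $h_i = 2^{-n} \sum_a 1_{I_{i,a}}$, where the sum is over those $a$ for which $(i,a)$ is good. The functions $h_i$ have disjoint supports. Each has integral at least $\delta$, and is at least $2^{-n}$ on its support. By \eqref{minorant},
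\[
\int_\T (M_N f)^p \ge \sum_{i=1}^J \int_\T h_i(qx)^p \dd x \ge 2^{-n(p-1)} J \delta.
\]
Dividing by $\int_\T f^p = 6\delta$ and using \eqref{cost}, we obtain
\[
\|M_N\|_p^p \gg J^{1-(p-1)/(p_0-1)} = J^{(p_0-p)/(p_0-1)}.
\]

It remains to find a function whose averages diverge. Suppose that $A_k f$ converges almost everywhere for every $f \in L^p(\T)$. Stein's maximal principle \cite{Stein} states that, for $1 \le p \le 2$, a sequence of bounded translation-invariant operators on $L^p(\T)$ with this property has a maximal operator of weak type $(p,p)$. By interpolation with $L^\infty$, the operator $\sup_{k \ge 0} |A_k f|$ would then be bounded on $L^r(\T)$ for every $r > p$. Our periodic test functions rule this out when $p < r < p_0$. The proof of Theorem \ref{divergence} is complete.

\section{Further discussion}

\subsection{Integer frequencies}

The factor $\log^* N$ in Theorem \ref{fourier} is due entirely to non-integral frequencies. For integers, our argument gives Theorem \ref{ChowYu} with a bound independent of $t$.

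\begin{proposition}
For each $\sigma > 0$, we have $\sup_{t \in \Z \setminus \{0\}} \sum_{k \ge 0} |\hat\mu(2^k t)|^\sigma < \infty$.
\end{proposition}

\begin{proof}
Suppose that $\xi \in \N$ in Section \ref{counting}. Multiplying $\xi$ by a power of 3 does not alter $\cB$, so the condition $H \le n(x)$ in Lemma \ref{stewart} can always be met. Hence \eqref{gap} holds with $d$ in place of $\min\{k,d\}$, and the calculation following it shows that $d < D$. So $\cB$ is a single cluster, and $|\cB| \le e^{O(\sqrt w \log w)}$ by Lemma \ref{onecluster}. We conclude using \eqref{decay}, as in Section \ref{convsection}.
\end{proof}

\subsection{Remaining questions}

We have no reason to believe that $p_0$ is the true critical exponent for the untranslated measure.

\begin{qn}
When $c = 0$, is $\|M_N\|_p$ bounded for some finite $p$?
\end{qn}

The proof of Theorem \ref{convergence} relies on Plancherel's theorem, and for $p<2$ interpolation gives only a power of $N$. A positive answer to the next question would show that the lower bound in Theorem~\ref{divergence}(a) also has the correct shape.

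\begin{qn}
Is $\|M_N\|_p$ bounded by a power of $\log^* N$ when $1 < p < 2$?
\end{qn}

\end{document}
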